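\documentclass[reqno,12pt]{amsart}
\usepackage{esint,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\nn}{\mathbf n}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[Optimal thresholds for dimension drop]{Optimal thresholds for the dimension drop of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^{n+1}$ be an $s$-Ahlfors regular compact set with $\beta_2\ge\delta_0$ at all points and scales. Cai and Tolsa proved that harmonic measure has dimension less than $s$ when $0\le n-s<c\delta_0^2$. We show that, for a fixed regularity constant, $\delta_0^2$ can be replaced by $\delta_0$ if $n=1$, by $\delta_0/\sqrt{\log(1/\delta_0)}$ if $n=2$, and by $\delta_0^{2n/(n+2)}$ if $n\ge3$, and that these orders are optimal. We also find the optimal order for every $\beta_p$ and for Azzam's bilateral condition. Finally, the quadratic threshold holds with a constant depending only on $n$.
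\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $E\subset\R^{n+1}$ be compact and let $\omega$ be the harmonic measure of $\R^{n+1}\setminus E$ with pole at infinity. Its dimension $\dim\omega$ is the infimum of the Hausdorff dimensions of the Borel sets of full measure. In the plane $\dim\omega\le1$, by the work of Makarov \cite{M85} and Jones and Wolff \cite{JW}. For $n\ge2$, Bourgain \cite{B87} showed that $\dim\omega$ stays away from $n+1$, and Wolff \cite{W} showed that it can exceed $n$. For fractal sets one often has $\dim\omega<\dim_{\HH}E$. The study of this \emph{dimension drop} goes back to Carleson \cite{C85}; see also \cite{Ba}.

We consider $(s,C_0)$-Ahlfors regular sets, that is, sets for which $\mu=\HH^s|_E$ satisfies
\begin{equation}\label{AR}
C_0^{-1}r^s\le\mu(B(x,r))\le C_0r^s,\qquad x\in E,\quad 0<r<\diam E.
\end{equation}
Azzam \cite{A20} proved that the dimension drops if $s>n$. He also proved that it drops if $E$ is uniformly non-flat and $s\le n$ is close enough to $n$. Below $n$ some hypothesis is needed. David, Jeznach and Julia \cite{DJJ} found planar sets of small dimension with $\omega\approx\mu$, and Cai, Jeznach and Tolsa \cite{CJT1} recently found such sets for all $s\in(0,1)$. For subsets of a line the critical dimension is $1/2$ \cite{T24,CJT2}.

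How close to $n$ must $s$ be, in terms of the non-flatness parameter $\delta_0$? Pathak \cite{P26} gave a first quantitative answer. Cai and Tolsa \cite{CT} showed that $n-s<c\delta_0^2$ suffices. Here we determine the exact order of the threshold.

\subsection{Statement of main results}
For $x\in E$ and $1\le p<\infty$, put
\[
\beta_p(x,r)=\inf_L\Big(\fint_{B(x,r)}\Big(\frac{\dist(z,L)}r\Big)^pd\mu(z)\Big)^{1/p},
\]
where $L$ runs over the affine hyperplanes. Define $\beta_\infty$ with the supremum over $E\cap B(x,r)$. Azzam's bilateral coefficient is
\[
b\beta(x,r)=\inf_L\frac1r\Big(\sup_{z\in E\cap B(x,r)}\dist(z,L)+\sup_{z\in L\cap B(x,r)}\dist(z,E)\Big).
\]
Let $p_n=n/(n-1)$, with $p_1=\infty$. We use two functions on $(0,1/2]$ which are inverse to each other up to constants:
\[
\begin{array}{l|l|l}
&\psi_p(\delta)&\Psi_p(\e)\\\hline
p<p_n&\delta&\e\\
p=p_n,\ n\ge2&\delta\,(\log\frac1\delta)^{-1/p}&\e\,(\log\frac1\e)^{1/p}\\
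p=\infty,\ n=1&\delta\,(\log\frac1\delta)^{-1}&\e\log\frac1\e\\
p>p_n&\delta^{1/(1/n+1/p)}&\e^{1/n+1/p}
\end{array}
\]

\begin{theorem}\label{main}
Let $1\le p\le\infty$ and $0<\delta_0\le1/2$. Let $E\subset\R^{n+1}$ be an $(s,C_0)$-Ahlfors regular compact set such that
\begin{equation}\label{nonflat}
\beta_p(x,r)\ge\delta_0\quad\text{for all }x\in E,\ 0<r<\diam E.
\end{equation}
There is $c=c(n,p,C_0)>0$ such that $\dim\omega<s$ whenever
\[
n-c\,\psi_p(\delta_0)<s<n.
\]
For $p=\infty$, the same holds with $b\beta$ in place of $\beta_\infty$ in \eqref{nonflat}.
\end{theorem}

All these thresholds are optimal.

\begin{theorem}\label{sharp}
Let $1\le p\le\infty$. There is $C=C(n,p)$ such that, for each $0<\delta_0<1/C$, there is an $(s,C)$-Ahlfors regular compact set $E\subset\R^{n+1}$ satisfying \eqref{nonflat}, with
\[
n-C\psi_p(\delta_0)\le s<n\qquad\text{and}\qquad C^{-1}\HH^s|_E\le\omega\le C\,\HH^s|_E.
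\]
In particular, $\dim\omega=s$.
\end{theorem}

The last result requires no control of $C_0$.

\begin{theorem}\label{uniform}
There is $c(n)>0$ such that, if $E$ is a compact $s$-Ahlfors regular set satisfying \eqref{nonflat} with $p=2$, and $n-c(n)\delta_0^2<s<n$, then $\dim\omega<s$.
\end{theorem}

\begin{remark}
The endpoint $s=n$ is covered by \cite{A20} when $\R^{n+1}\setminus E$ is connected. The constant in Theorem \ref{main} comes from compactness arguments and is not explicit. We do not know whether $\delta_0^2$ is the optimal order when $C_0$ is unrestricted.
\end{remark}

\textbf{Comparison with the results of Cai and Tolsa.} The admissible size of $n-s$ changes as follows, where $\eta>0$ is arbitrary.
\[
\begin{array}{l|c|c|c}
&n=1&n=2&n\ge3\\\hline
\beta_2,\text{ in \cite{CT}}&\delta_0^2&\delta_0^2&\delta_0^2\\
\beta_2,\text{ optimal}&\delta_0&\delta_0/\sqrt{\log(1/\delta_0)}&\delta_0^{2n/(n+2)}\\\hline
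\text{bilateral, in \cite{CT}}&\delta_0^2&\delta_0^{2+\eta}&\delta_0^{n+\eta}\\
\text{bilateral, optimal}&\delta_0/\log(1/\delta_0)&\delta_0^2&\delta_0^n
\end{array}
\]
The bilateral bounds of \cite{CT} for $n\ge2$ are stated there in a remark. Their bilateral hypothesis $\beta_\infty+\beta_{\rm hole}\ge\delta_0$ implies ours, and it holds for our examples with $p=\infty$. The constant in their $\beta_2$ theorem depends on the capacity density constant rather than on $C_0$. Theorem \ref{uniform} removes that dependence.

\subsection{Main ideas of proof}
Write $\e=n-s$. If the dimension does not drop, a blow-up gives an unbounded set on which harmonic measure and $\mu$ coincide. The averages of the Riesz transform of $\mu$ at scale $r$ are then $O(r^{-\e})$. They behave like a martingale whose increments reflect the non-flatness.

The argument in \cite{CT} adds these increments in $L^2$, which produces $\delta_0^2$. We look instead at a ball where the normalized average is almost maximal. There the martingale can rise only by $O(\e)$ per scale, so its increments are $O(\e)$ in $L^1$. Linearizing, we find that the set lies within $O(\e)$ of a hyperplane in weak $L^{p_n}$ if $n\ge2$, and in $\exp L$ if $n=1$. This gives all the cases of Theorem \ref{main}.

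For Theorem \ref{sharp} we add small dents and bumps to a sphere at about $1/\e$ scales. Their signs are chosen to keep the Poisson kernel close to a constant. We then replace the surface by many tiny copies of itself, and iterate.

Several ingredients have earlier sources. The passage from density oscillation to dimension drop is due to Bourgain \cite{B87}, in the form used in \cite{Ba,A20,CT}. Linearizing the normal Riesz transform to the half-Laplacian comes from Nazarov, Tolsa and Volberg \cite{NTV}. Extremal problems for blow-up limits of the Riesz transform appear in the work of Jaye and Nazarov \cite{JN}. Theorem \ref{uniform} refines the argument of \cite{CT}. Our surface resembles Wolff's snowflakes \cite{W}, and building Cantor sets by discretizing equilibrium measures follows \cite{DJJ,CJT1,CJT2}.

\section{Preliminaries}

\subsection{Notations}
In Sections 2 and 3 and in the appendix, $\e=n-s\in[0,1/10]$, and implicit constants depend on $n$ and $C_0$. Further dependence is shown by subscripts. We write $\mu(\phi)=\int\phi\,d\mu$ and $c_n=1/\HH^n(\mathbb S^n)$.

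\subsection{Global solutions}
An \emph{$s$-solution} is a continuous function $u\ge0$ on $\R^{n+1}$ with the following properties: $\mu=\Delta u$ is a nonzero measure, $u$ vanishes on $F=\operatorname{supp}\mu$, and $\mu$ satisfies \eqref{AR} for all $x\in F$ and all $r>0$. Its beta numbers are those of $(F,\mu)$, and we put $d(x)=\dist(x,F)$. The class is invariant under rigid motions and under $u\mapsto r^{\e-1}u(r\,\cdot)$.

For $x\in F$, Jensen's formula reads
\begin{equation}\label{jensen}
\fint_{\partial B(x,r)}u=c_n\int_0^r\frac{\mu(B(x,t))}{t^n}\,dt\approx r^{1-\e}.
\end{equation}
Hence $u\lesssim d^{1-\e}$, $|\nabla u|\lesssim d^{-\e}$, and $\int_{B(x,r)}|\nabla u|^3\lesssim r^{n+1-3\e}$. So any sequence of solutions with $0\in F$ has a subsequence converging to a solution, locally uniformly and in $W^{1,2}_{\rm loc}$. The measures converge weakly, and their supports converge locally in Hausdorff distance.

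\begin{lemma}\label{blowup}
Let $E$ be a compact $(s,C_0)$-Ahlfors regular set with $0<\e\le1/10$ and $\dim\omega=s$. Then there is an $s$-solution whose measure is a weak limit of measures $r_m^{-s}\HH^s|_E(z_m+r_m\,\cdot)$, with $z_m\in E$ and $r_m\to0$.
\end{lemma}

\begin{proof}
Let $\sigma=\HH^s|_E$, and take Christ--David cubes on $E$, with side $\ell_0^k$ in generation $k$. We claim that for each $m$ there is a cube $Q_m$ with $\omega(Q_m)>0$ such that
\[
\Big|\frac{\omega(P)\,\sigma(Q_m)}{\sigma(P)\,\omega(Q_m)}-1\Big|\le\frac1m
\]
for all its descendants $P$ lying $m$ generations below.

Suppose that this fails for some $m$. The ratios $\sigma(P)/\sigma(Q)$ are bounded below, so the Cauchy--Schwarz inequality is uniformly strict: there is $\gamma<1$ with $\sum_P\sqrt{\omega(P)\sigma(P)}\le\gamma\sqrt{\omega(Q)\sigma(Q)}$ for every $Q$. By iteration, the cubes of generation $km$ with $\omega(Q)\le\gamma^{-k}\sigma(Q)$ have total harmonic measure $O(\gamma^{k/2})$. There are only $O(\gamma^k\ell_0^{-kms})$ other cubes in that generation. Borel--Cantelli then gives $\dim\omega<s$, a contradiction.

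Let $z_m$ be the center of $Q_m$ and $r_m=\ell_0^{m/2}\ell(Q_m)$. Let $g$ be the Green function, so that $\Delta g=\omega$, and set
\[
u_m=\frac{\sigma(Q_m)}{\omega(Q_m)}\,r_m^{\e-1}g(z_m+r_m\,\cdot).
\]
Along a subsequence, $\Delta u_m$ and the rescalings of $\sigma$ have the same weak limit. Since $s>n-1$, the capacity density condition holds. So, for $x\in E$ and small $r<R$, we have $\sup_{B(x,r)}g\lesssim r^{1-n}\omega(B(x,4r))$ and $\sup_{B(x,r)}g\lesssim(r/R)^\alpha\sup_{B(x,R)}g$ for some $\alpha>0$; see \cite[Section 2]{A20}. Thus the $u_m$ are locally bounded and equicontinuous, and any limit is the required solution.
\end{proof}

\subsection{Riesz transforms}
For a solution $u$ and a compactly supported Lipschitz function $\phi$, define the vector
\begin{equation}\label{stress}
\V(\phi)=\int\Big(\tfrac12|\nabla u|^2\,\nabla\phi-(\nabla u\cdot\nabla\phi)\,\nabla u\Big)dx.
\end{equation}
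This is continuous under the convergence of solutions. If $\phi$ is supported in $B(x,r)$ with $x\in F$, then
\begin{equation}\label{Vbound}
|\V(\phi)|\lesssim r^{s+1-\e}\Lip\phi.
\end{equation}
If $\e>0$, Liouville's theorem gives $\nabla u(x)=c_n\int\frac{x-z}{|x-z|^{n+1}}d\mu(z)$. For a mollification of $u$, the right side of \eqref{stress} equals $\int\phi\,\nabla u\,\Delta u$. Symmetrizing and passing to the limit, we get
\begin{equation}\label{kernel}
\V(\phi)=\frac{c_n}2\iint(\phi(x)-\phi(z))\frac{x-z}{|x-z|^{n+1}}\,d\mu(x)\,d\mu(z).
\end{equation}
So $\V(\phi)$ depends only on $\phi|_F$. Since $n-1<s<n$, this formula extends $\V$ continuously to all $\phi$ with $\int(|\phi(x)|+\Lip\phi|_{B(x,1)})\,d\mu(x)<\infty$.

\subsection{Approximating planes}
Let $B$ be a ball centered on $F$, and let $y_1,y_2$ be affine functions with unit gradients. Then
\begin{equation}\label{planes}
\min_\pm\sup_B|y_1\mp y_2|\lesssim\fint_B(|y_1|+|y_2|)\,d\mu.
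\end{equation}
Indeed, since $s>n-1$, Chebyshev's inequality provides $n+1$ quantitatively affinely independent points of $F\cap B$ at which $|y_1|+|y_2|$ is at most a constant times the right side; compare \cite[Section 5]{DS}. Telescoping \eqref{planes}, we find that a minimizing plane $L$ for $\beta_1(x,r)$ satisfies
\begin{equation}\label{telescope}
\dist(z,L)\lesssim\sum_{k\ge0}2^{-k}r\,\beta_1(z,2^{1-k}r),\qquad z\in F\cap B(x,r).
\end{equation}

The next two lemmas are proved in the appendix.

\begin{lemma}\label{rigid}
If $u$ is an $n$-solution and $\V(\phi)=\mu(\phi)V$ for a fixed vector $V$ and all $\phi$, then $\mu$ is a multiple of $\HH^n$ on a hyperplane.
\end{lemma}

\begin{lemma}\label{holes}
There are $\e_0>0$ and $K_0\ge1$ such that the following holds for $\e\le\e_0$. If $L$ is a hyperplane and $\xi\in L\setminus F$, then $F\cap B(\xi,K_0d(\xi))$ contains a point at distance at least $d(\xi)/K_0$ from $L$. Moreover, if $0\in F$, then
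\begin{equation}\label{trace}
\int_{L\cap B(0,2)}u\,d\HH^n\lesssim\int_{B(0,6K_0)}\dist(\cdot,L)\,d\mu.
\end{equation}
\end{lemma}

\section{Existence of a nearly flat ball}

\begin{proposition}\label{flat}
If $0<\e\le\e_0$, then for every $s$-solution there are $z\in F$ and $r>0$ such that $\beta_p(z,r)\lesssim_p\Psi_p(\e)$ for all $p\in[1,\infty]$, and $b\beta(z,r)\lesssim\Psi_\infty(\e)$.
\end{proposition}

\subsection{The extremal problem}
Put $w(x)=(1+|x|)^{-s-1/2}$ and $w_{z,r}(x)=w((x-z)/r)$. For $z\in F$, let $\W(z,r)$ consist of the functions $w_{z,r}+\phi$, where $\phi\ge0$ is supported in $\overline B(z,r)$ and $\Lip\phi\le A/r$. The constant $A=A(n,C_0)$ is fixed in Lemma \ref{decomp}. For $W\in\W(z,r)$ we have $\mu(W)\approx r^s$. By \eqref{Vbound} and a dyadic decomposition of $w$,
\[
M:=\sup_{z\in F,\ r>0,\ W\in\W(z,r)}\frac{r^\e|\V(W)|}{\mu(W)}\lesssim1.
\]
Choose $W_*\in\W(z_*,r_*)$ and a unit vector $e$ with $r_*^\e\,\V(W_*)\cdot e\ge(1-\e)M\mu(W_*)$. For $W\in\W(z,r)$, define the \emph{deficits}
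\[
D(W)=1-\frac{r^\e\,\V(W)\cdot e}{M\mu(W)}\in[0,2],\qquad D(z,r)=\e+\sup_{W\in\W(z,r)}D(W).
\]
If $M=0$ we put $D(W)=0$; the next two lemmas are then trivial. These quantities are invariant under translation and rescaling of the solution. In the next two lemmas we assume that $0\in F$.

\begin{lemma}\label{decomp}
The constant $A$ can be chosen so that the following holds for every $H\ge1$. Let $m$ be $1$-Lipschitz with $0<\inf m\le m\le1$. Let $f$ be Lipschitz with $w/2\le f\le Hw$ and $|\nabla f|\le Hw/m$. Then
\[
\V(f)\cdot e\le M\mu(f)+C_HM\e\int w\,m^{-1/2}\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $\ell=\kappa m^2$, where $\kappa\le1/(100H)$ is small depending on $H$. Choose $x_i\in F$ so that, with $r_i=\ell(x_i)$, the balls $B(x_i,r_i/10)$ are disjoint and the balls $B(x_i,r_i/2)$ cover $F$. Take functions $0\le\chi_i\le1$ supported in $B(x_i,r_i)$, with $\Lip\chi_i\lesssim1/r_i$ and $\sum\chi_i=1$ on $F$. We claim that $S=\sum_if(x_i)w_{x_i,r_i}$ satisfies
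\begin{equation}\label{S}
S+\ell\,|\nabla S|\le C_1f,\qquad\text{with $C_1$ independent of $H$.}
\end{equation}

It suffices to bound $S$, because $|\nabla w_{x_i,r_i}(x)|\lesssim w_{x_i,r_i}(x)/(r_i+|x-x_i|)$ and $r_i+|x-x_i|\ge\ell(x)$. The functions $f$ and $m$ vary at most by a factor $2$ on each ball $B_x=B(x,m(x)/(10H))$. Hence
\[
S(x)\lesssim\int f(z)\,\ell(z)^{-s}\,w_{z,\ell(z)}(x)\,d\mu(z).
\]
The integral over $B_x$ is $\lesssim f(x)$. Outside $B_x$ we have $m(z)\le C_H\min(1,|x-z|)$. So the rest of the integral is at most
\[
C_H\kappa^{1/2}\int w(z)\frac{\min(1,|x-z|)}{|x-z|^{s+1/2}}\,d\mu(z)\le C_H'\kappa^{1/2}w(x)\le f(x)
\]
for small $\kappa$. This proves \eqref{S}.

On $F$ we can now write
\[
f=\sum_i\frac{f(x_i)}{2C_1}W_i,\qquad W_i=w_{x_i,r_i}+\frac{(2C_1f-S)\chi_i}{f(x_i)}.
\]
By \eqref{S}, $W_i\in\W(x_i,r_i)$ for some $A$ independent of $H$. Therefore $\V(W_i)\cdot e\le Mr_i^{-\e}\mu(W_i)$. Sum over $i$, using $r_i^{-\e}-1\lesssim\e r_i^{-1/4}$ and $\mu(W_i)\approx r_i^s$.
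\end{proof}

\subsection{Key estimates for the deficit}

\begin{lemma}\label{deficit}
Let $W_0\in\W(0,1)$, $D_0=\e+D(W_0)$ and $R\ge1$.
\begin{enumerate}
\item[(a)] $D(0,R)\lesssim R^{3/4}D_0$.
\item[(b)] If $\rho\le1$, $Z\subset F\cap B(0,R)$ is Borel, and $\xi=\mu(Z)/\rho^s$, then
\[
\int_ZD(z,\rho)\,d\mu(z)\lesssim_RD_0\min\big(\xi,\xi^{1/(2s)}\big).
\]
\item[(c)] If $\phi$ is supported in $B(0,R)$ and $\Lip\phi\le1$, then
\[
|\V(\phi)\cdot e-M\mu(\phi)|\lesssim_RMD_0,\qquad|\V(\phi)-M\mu(\phi)e|\lesssim_RM\sqrt{D_0}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\gamma\sum_iW_i$ be a finite sum, with $\gamma>0$ and $W_i\in\W(z_i,\rho)$. Suppose that $g\le w/2$ and $|\nabla g|\le w/m$. Lemma \ref{decomp}, applied to $f=W_0-g$, gives
\begin{equation}\label{master}
\gamma\rho^{-\e}\sum_i\mu(W_i)D(W_i)\lesssim D_0\int w\,m^{-1/2}\,d\mu+(\rho^{-\e}-1)_+\,\mu(g).
\end{equation}

For (a), take a single $W_1\in\W(0,R)$, with $m=1$ and $\gamma=cR^{-s-1/2}$. Then \eqref{master} gives $D(W_1)\lesssim R^{1/2+\e}D_0$.

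For (b), let $z_1,\dots,z_N\in F\cap B(0,R)$ be $\rho$-separated. Take $m=\min(1,\rho+\dist(\cdot,\{z_i\}))$. The conditions on $g$ hold with $\gamma=c(R)$. Since $\mu(\{m<t\})\lesssim Nt^s$ for $t<1$, and $s>1/2$, we have $\int wm^{-1/2}d\mu\lesssim_RN^{1/(2s)}$. Since $N\rho^s\lesssim_R1$, we also have $\rho^{-1/2}N\rho^s\lesssim_RN^{1/(2s)}$. So \eqref{master} gives
\[
\rho^s\sum_{i=1}^ND(z_i,\rho)\lesssim_RD_0N^{1/(2s)}.
\]
The case $N=1$ gives the bound $D_0\xi$. Next apply the inequality to a maximal $\rho$-separated subset of a level set. With $q=2s/(2s-1)$, we get
\[
\mu(\{z\in B(0,R):D(z,\rho)>t\})\lesssim_R\rho^s\big(D_0\rho^{-s}/t\big)^q.
\]
This weak $L^q$ estimate gives the bound $D_0\xi^{1/(2s)}$.

For (c), we may assume that $\phi\ge0$. Both $w_{0,R}$ and $w_{0,R}+A\phi/R$ belong to $\W(0,R)$. For each $W\in\W(0,R)$, the vector $R^\e\V(W)/\mu(W)$ has length at most $M$, and its component along $e$ is $M(1-D(W))$. So it lies within $M\sqrt{2D(W)}$ of $Me$. Subtract the two resulting estimates and use (a).
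\end{proof}

\subsection{The deficit controls the flatness}

\begin{lemma}\label{stability}
For all $z\in F$ and $r>0$, we have $\beta_1(z,r)\lesssim D(z,r)$.
\end{lemma}

\begin{proof}
For each solution, $\Lambda=\sup\beta_1/D$ is at most $1/\e$. Suppose that $\Lambda\to\infty$ along a sequence of solutions. We omit the index and pass to subsequences freely. After rescaling, $0\in F$ and
\[
\sigma:=\beta_1(0,1)\ge\tfrac12\Lambda D_0,\qquad\text{where }D_0=D(0,1).
\]
Thus $\e\le D_0=o(\sigma)$ and $D_0\to0$. Since $\beta_1\le\Lambda D$ in every ball, Lemma \ref{deficit} gives, for $\rho\le1\le R$,
\begin{equation}\label{betas}
\beta_1(0,R)\lesssim R^{3/4}\sigma,\qquad\int_{B(0,R)}\beta_1(z,\rho)\,d\mu(z)\lesssim_R\rho^{-1/2}\sigma.
\end{equation}

\step{Step 1: Bounds for the height.}
By Lemma \ref{deficit}(c), the solutions converge to an $n$-solution to which Lemma \ref{rigid} applies. Hence $\sigma\to0$. Rotate so that a minimizing plane $L$ for $\beta_1(0,1)$ is horizontal, with unit normal $\nn$. Let $y$ be the signed distance to $L$. Then $\mu\to\theta\HH^n|_{\R^n}$ for some $\theta>0$. We claim that, for $R\ge1$ and $\rho\le1/4$,
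\begin{align}
\int_{B(0,R)}|y|\,d\mu&\lesssim R^{s+7/4}\sigma,\label{large}\\
\iint_{|x|<R,\ |x-z|<\rho}|y(x)-y(z)|\,d\mu(x)\,d\mu(z)&\lesssim_R\rho^{s+1/2}\sigma.\label{small}
\end{align}
The first bound follows from \eqref{planes} and \eqref{betas}. For the second, let $\xi\in F\cap B(0,2R)$. By \eqref{planes}, the angle between $L$ and a minimizing plane for $B(\xi,2^{-k})$ is $\lesssim_R\sigma+\sum_{0\le i\le k}\beta_1(\xi,2^{-i})$. The mean of $|y(x)-y(z)|$ over $x,z\in B(\xi,2^{-k})$ is at most a constant times $2^{-k}$ times this quantity. Integrate in $\xi$, with $2^{-k}\approx4\rho$, and use \eqref{betas}.

\step{Step 2: The normal component of $\V$ is $o(\sigma)$.}
Fix a smooth bump $\phi_0\ge0$ supported in $B(0,1/2)$, with $\phi_0(0)=1$. We first show that
\begin{equation}\label{tangential}
|\V(\phi_0)\cdot\tau|\lesssim\sqrt\sigma\qquad\text{for unit vectors }\tau\perp\nn.
\end{equation}
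Let $B$ be the unit ball centered at the point of $L$ nearest to $0$. In each half of $B\setminus L$, let $u_0$ be the bounded harmonic function equal to $u$ on $\partial B$ and to $0$ on $L$. On $\frac34B$ we have $0\le u_0\lesssim|y|$ and $|\nabla u_0|\lesssim1$, and $\mu_0=\Delta u_0\lesssim\HH^n|_L$.

In each half ball, $v=u-u_0$ is the Poisson integral of $u|_L$ minus the Green potential of $\mu$. The Green potential of Lebesgue measure in a half ball is at most $|y|$. So \eqref{trace} and \eqref{large} give
\[
\int_Bv^2\lesssim\int_B|v|\lesssim\int_{L\cap B}u\,d\HH^n+\int_B|y|\,d\mu\lesssim\sigma.
\]
Let $\zeta$ be a cutoff supported in $\frac34B$ and equal to $1$ on $\frac23B$. Since $u=0$ on $F$ and $u_0=0$ on $L$,
\[
\int\zeta|\nabla v|^2=\frac12\int v^2\Delta\zeta+\int\zeta u_0\,d\mu+\int\zeta u\,d\mu_0\lesssim\sigma.
\]
If $u$ is replaced by $u_0$ in \eqref{stress}, the $\tau$ component vanishes. This follows by integrating by parts in each half ball, as $\partial_\tau u_0=0$ on $L$. Now \eqref{tangential} follows from Cauchy--Schwarz.

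Write $\nn=(\nn\cdot e)e+\nn'$. The length $|\nn'|$ equals the length of the horizontal part of $e$. So \eqref{tangential} and Lemma \ref{deficit}(c) give $M|\nn'|\lesssim\sqrt\sigma$. Let $\phi$ be supported in $B(0,R)$, with $\Lip\phi\le1$ and $\mu(\phi)=0$. By Lemma \ref{deficit}(c) again,
\begin{equation}\label{normal}
|\V(\phi)\cdot\nn|\lesssim_RMD_0+M|\nn'|\sqrt{D_0}\lesssim\sqrt{\sigma D_0}=o(\sigma).
\end{equation}

\step{Step 3: Linearization.}
By \eqref{large}, the measures $\sigma^{-1}y\,\mu$ converge weakly to a signed measure $\lambda$ on $\R^n$, with $|\lambda|(B(0,R))\lesssim R^{n+7/4}$ for $R\ge1$. Let $\phi\in C_c^\infty(\R^{n+1})$ have zero integral over $\R^n$. Subtracting a multiple $o(1)\phi_0$, we obtain $\tilde\phi$ with $\mu(\tilde\phi)=0$. By \eqref{kernel} and \eqref{small},
\[
\V(\tilde\phi)\cdot\nn=c_n\int y\,T_\rho\,d\mu+O_\phi(\rho^{1/4}\sigma),\qquad T_\rho(x)=\int\frac{\tilde\phi(x)-\tilde\phi(z)}{\max(\rho,|x-z|)^{n+1}}\,d\mu(z).
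\]
For fixed $\rho$, the functions $T_\rho$ converge locally uniformly along the sequence. They are uniformly $O(|x|^{-n-2})$ at infinity, because $\mu(\tilde\phi)=0$. Hence \eqref{large} controls the tails. Divide by $\sigma$, pass to the limit using \eqref{normal}, and then let $\rho\to0$. We obtain
\[
\int(-\Delta_{\R^n})^{1/2}\phi\,d\lambda=0.
\]
By approximation, this holds for all Schwartz functions of integral zero. So $\widehat\lambda$ is supported at the origin. The growth bound then forces $\lambda=\theta Y\HH^n$ with $Y$ affine. We extend $Y$ to be constant in the direction $\nn$.

\step{Step 4: Strong convergence.}
Let $\varphi_\rho$ be a standard radial mollifier, and put
\[
Y_\rho=\frac{\varphi_\rho*(y\,\mu)}{\sigma\,(\varphi_\rho*\mu)}.
\]
By \eqref{small}, $\int_{B(0,1)}|y/\sigma-Y_\rho|\,d\mu\lesssim\rho^{1/2}$. For fixed $\rho$, Step 3 gives $\sup_{F\cap B(0,1)}|Y_\rho-Y|\to0$. Hence $\int_{B(0,1)}|y-\sigma Y|\,d\mu=o(\sigma)$. Using the plane $\{y=\sigma Y\}$, we get $\beta_1(0,1)=o(\sigma)$, a contradiction.
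\end{proof}

\subsection{Proof of Proposition \ref{flat}}
Rescale so that $z_*=0$ and $r_*=1$. Lemma \ref{deficit} applies with $W_0=W_*$ and $D_0\le2\e$. Let $L$ minimize $\beta_1(0,1/2)$, and put
\[
Z_t=\{z\in F\cap B(0,1/2):\dist(z,L)>t\},\qquad a=\mu(Z_t).
\]
By \eqref{telescope}, Lemma \ref{stability} and Lemma \ref{deficit}(b),
\[
t\,a\lesssim\e\sum_{\rho=2^{-k}\le1}\rho\min\big(a\rho^{-s},a^{1/(2s)}\rho^{-1/2}\big).
\]
Split the sum at $\rho=a^{1/s}$. It is $\lesssim a^{1/s}\lesssim a^{1/n}$ if $n\ge2$, and $\lesssim a\log(C/a)$ if $n=1$. Therefore
\begin{equation}\label{weak}
\mu(Z_t)\lesssim(\e/t)^{p_n}\quad(n\ge2),\qquad\mu(Z_t)\lesssim\exp(-ct/\e)\quad(n=1).
\end{equation}
If a point of $F\cap B(0,1/4)$ is at distance $2t$ from $L$, then $\mu(Z_t)\gtrsim t^s\ge t^n$. So \eqref{weak} gives
\begin{equation}\label{sup}
\sup_{F\cap B(0,1/4)}\dist(\cdot,L)\lesssim\Psi_\infty(\e).
\end{equation}
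For $p<\infty$, integrate \eqref{weak} against $t^{p-1}dt$ over $\e<t<C\Psi_\infty(\e)$. This gives $\beta_p(0,1/4)\lesssim_p\Psi_p(\e)$. Finally, Lemma \ref{holes} and \eqref{sup} give $d(\xi)\lesssim\Psi_\infty(\e)$ for $\xi\in L\cap B(0,1/(8K_0))$. The ball $B(0,1/(8K_0))$ has all the required properties.\qed

\section{Proofs of Theorems \ref{main} and \ref{uniform}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c$ so small that $\e=n-s\le\e_0$, and suppose that $\dim\omega=s$. The solution given by Lemma \ref{blowup} inherits the non-flatness of $E$: we have $\beta_p(z,r)\gtrsim\delta_0$, or $b\beta(z,r)\gtrsim\delta_0$, for all $z\in F$ and $r>0$. Proposition \ref{flat} gives $\delta_0\lesssim_p\Psi_p(\e)$, that is, $\e\gtrsim_p\psi_p(\delta_0)$. This is impossible if $c$ is small.
\end{proof}

For Theorem \ref{uniform} we use a special case of a theorem of Tolsa \cite{T25}, which is also the main tool of \cite{CT} (see Section 2.4 there). For a measure $\nu$, put
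\[
\Theta_\nu(x,r)=\frac{\nu(B(x,r))}{r^n},\qquad\beta_\nu(x,r)^2=\inf_L\frac1{r^{n+2}}\int_{B(x,r)}\dist(\cdot,L)^2\,d\nu.
\]
Suppose that $\nu$ has a smooth bounded density and that $\mathcal R\nu(x)=\int\frac{x-z}{|x-z|^{n+1}}d\nu(z)$ converges absolutely. Then, for every ball $B=B(x_0,1)$,
\begin{equation}\label{tolsa}
\int_B\int_0^2\beta_\nu^2\,\Theta_\nu\,\frac{dr}r\,d\nu\le C(n)\bigg(\int_{2B}|\mathcal R\nu|^2d\nu+\Big(\sum_{j\ge0}2^{-j}\Theta_\nu(x_0,2^j)\Big)^2\nu(2B)\bigg).
\end{equation}

\begin{proof}[Proof of Theorem \ref{uniform}]
In this proof $\lesssim$ involves only $n$, while $C'$ may depend on $C_0$. Suppose that $\e\le1/10$ and $\dim\omega=s$. Take $u$ from Lemma \ref{blowup}. For $x\in F$ we have $\beta_2(x,r)\ge\delta_0$ whenever $\mu(\partial B(x,r))=0$.

Let $\nu=\mu*\varphi_t$ with $t\le1/4$, and let $x\in F$ and $|x'-x|\le t$. The function $\dist(\cdot,L)^2$ is convex, so mollification increases it. Hence, for almost every $r\ge t$,
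\[
\beta_\nu(x',3r)^2\,\Theta_\nu(x',3r)\gtrsim\delta_0^2\,\Theta_\mu(x,r)^2.
\]
The identity in \eqref{jensen} replaces the capacity density condition. It gives
\[
|\mathcal R\nu(x')|\approx|\nabla u*\varphi_t(x')|\lesssim\frac1t\sup_{B(x,2t)}u\lesssim\frac1t\int_0^{4t}\Theta_\mu(x,r)\,dr.
\]
Let $I(r)=\int w(x)\,\Theta_\mu(x,r)^2\,d\mu(x)$, so that $r^{-2\e}/C'\le I(r)\le C'r^{-2\e}$. Sum \eqref{tolsa} over a cover of $\R^{n+1}$ by unit balls with bounded overlap, with weights $w(x_0)$. We obtain
\[
\delta_0^2\int_t^{1/2}I(r)\,\frac{dr}r\lesssim\frac1t\int_0^{4t}I(r)\,dr+C'.
\]
Multiply by $t^{\alpha-1}$, where $2\e<\alpha\le1/2$, and integrate over $0<t<1/4$. With $J_\alpha=\int_0^{1/4}I(r)r^{\alpha-1}dr<\infty$, this gives $\delta_0^2J_\alpha\lesssim\alpha J_\alpha+C'$. As $\alpha\downarrow2\e$ we have $J_\alpha\to\infty$. Hence $\delta_0^2\lesssim\e$, which proves the theorem.
\end{proof}

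\section{Proof of Theorem \ref{sharp}: the examples}

In this section constants depend only on $n$ and $p$. The letter $\e$ now denotes a small free parameter, and $\Psi=\Psi_p(\e)$. It suffices to construct $E$ with $0<n-s\lesssim\e$ and $\beta_p\gtrsim\Psi$.

Put $\Gamma(x)=|x|^{1-n}/(n-1)$ and $G(\rho)=\rho^{1-n}$ if $n\ge2$. Put $\Gamma(x)=-\log|x|$ and $G(\rho)=1-\log\rho$ if $n=1$. We also regard $\Gamma$ as a function of $|x|$, and we write $U^\nu=\Gamma*\nu$. Let $t=\Psi_\infty(\e)$. For each fixed $\rho_*\in(0,1]$,
\begin{equation}\label{t}
\e\le t^n,\qquad\e G(t)\lesssim t,\qquad\e\,\big\|G(|\cdot|+t)\big\|_{L^p(\R^n\cap B(0,\rho_*))}\approx_{\rho_*}\Psi.
\end{equation}

\subsection{The model surface}

\begin{lemma}\label{model}
There are a number $r_*\le\exp(-c/\e)$ and a smooth embedded sphere $\Sigma$, within Hausdorff distance $1/10$ of $\mathbb S^n$, whose equilibrium probability measure $\nu$ has the following properties.
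\begin{enumerate}
\item[(a)] $U^\nu=\Gamma(1)$ on $\Sigma$, and $\nu$ has barycenter $0$.
\item[(b)] $\nu\approx\HH^n|_\Sigma$, and $\nu(B(x,r))\approx r^n$ for $x\in\Sigma$ and $r\le1$.
\item[(c)] $\beta_p(x,r)\gtrsim\Psi$ for $x\in\Sigma$ and $r_*\le r\le1$, where $\beta_p$ refers to $(\Sigma,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use small constants $\lambda,\kappa$ and large constants $S,K$, chosen in this order. In Steps 1--3 the implicit constants depend only on $n$. Put $r_k=K^{-k}$, $\rho_k=tr_k$ and $J=\lfloor\lambda/\e\rfloor$.

\step{Step 1: Adding poles.}
Start from $u_0=\Gamma(1)-\Gamma$ and $\Sigma_0=\mathbb S^n$. For $1\le k\le J$ we construct $u_k=u_{k-1}+v_k$ and a smooth sphere $\Sigma_k$ such that:
\begin{itemize}
\item $u_k=0$ and $1/2\le|\nabla u_k|\le2$ on $\Sigma_k$, with $\nabla u_k$ pointing outwards;
\item $\Sigma_k$ is a normal graph of height $\lesssim\lambda\rho_k$ over $\Sigma_{k-1}$.
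\end{itemize}

Consider the points of $\Sigma_{k-1}$ at distance at least $100r_k$ from all earlier main poles, which are defined below. Let $Z_k$ be a maximal $Sr_k$-separated set of such points. For $z\in Z_k$, let $\nn_z$ be the outer unit normal and $X=(x-z)/r_k$. Define
\[
P_z(x)=\Gamma(X+t\nn_z)-\sum_{l=1}^3b_l\,\Gamma(X+l\nn_z),\qquad v_k=\lambda\e r_k\sum_{z\in Z_k}\varsigma_zP_z.
\]
Here the $b_l$ satisfy $\sum b_lQ(l)=Q(t)$ for all quadratic polynomials $Q$. Thus $|\nabla_X^iP_z|\lesssim|X|^{-n-2-i}$ for $|X|\ge4$ and $i\le2$.

For certain $z$, specified in Step 4, we put $\varsigma_z=0$. For the others,
\[
\varsigma_z=1\ \text{ if }|\nabla u_{k-1}(z)|\ge1,\qquad\varsigma_z=-1\ \text{ otherwise},
\]
and we call $z-\rho_k\nn_z$ a \emph{main pole} and the points $z-lr_k\nn_z$ \emph{secondary poles}. The main poles of earlier generations are $50r_{k-1}$-separated. So every point of $\Sigma_{k-1}$ is within $2Sr_k$ of $Z_k$.

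Let $d_k$ be the distance to the main poles of generation $k$, and put $f_k=\lambda\e t(r_k/d_k)^{n+1}$. Suppose that $d_k\ge\rho_k/4$ and that the secondary poles of generation $k$ are at distance at least $r_k/2$. Then \eqref{t} gives $f_k\lesssim\lambda$ and
\begin{equation}\label{v}
\begin{aligned}
|v_k|&\lesssim\lambda\e r_k\,G(\min(1,d_k/r_k))\lesssim\lambda\rho_k,\\
|\nabla v_k|&\lesssim\lambda\e\big(1+(r_k/d_k)^n\big)\lesssim\lambda,\\
|\nabla^2v_k|&\lesssim\lambda\e r_k^{-1}\big(1+(r_k/d_k)^{n+1}\big)\le(\e+f_k)/\rho_k.
\end{aligned}
\end{equation}
For $j<k$, the poles of generation $j$ lie inside $\Sigma_{k-1}$. The main ones are at distance at least $\rho_j/2$ from it, and the secondary ones at distance at least $3r_j/4$. This follows inductively from \eqref{hess} below, since the later displacements add up to $O(\lambda\rho_j)$. So, on $B(z,50r_k)$ with $z\in Z_k$, we have $d_j\gtrsim\max(\rho_j,r_k)$. Summing \eqref{v} over $j<k$ gives
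\begin{equation}\label{hess}
r_k|\nabla^2u_{k-1}|\lesssim\lambda\quad\text{on }B(z,50r_k).
\end{equation}
Thus $\Sigma_{k-1}$ is a $C\lambda$-Lipschitz graph in this ball, and the new poles lie inside $\Sigma_{k-1}$ at the stated depths.

In the $\rho_k/4$-neighborhood of $\Sigma_{k-1}$ we have $\rho_k|\nabla^2u_{k-1}|\lesssim\lambda$. So this is a tubular neighborhood. By \eqref{v}, $u_k$ has exactly one zero on each normal segment, at height $O(\lambda\rho_k)$. These zeros form $\Sigma_k$. It remains to bound $|\nabla u_k|$.

\step{Step 2: The gradient stays close to $1$.}
Fix $x_k\in\Sigma_k$, and let $x_j\in\Sigma_j$, $j<k$, be its successive normal projections. Put $\gamma_j=|\nabla u_j(x_j)|^2$, and evaluate $d_j$ and $f_j$ at $x_j$. By \eqref{v}, on the segment $[x_{j-1},x_j]$ we have
\[
|\nabla^2u_{j-1}|\lesssim H_j:=1+\sum_{i<j}(\e+f_i)/\rho_i.
\]
So $|\nabla u_{j-1}(x_j)|^2=\gamma_{j-1}+O(\lambda\rho_jH_j)$. If $d_j\ge r_j$, then $|\nabla v_j(x_j)|+f_j\lesssim\e$.

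Suppose instead that $|x_j-q|=d_j<r_j$ for a main pole $q=z-\rho_j\nn_z$. The same Hessian bound then holds on $B(z,3r_j)$, and
\[
\nabla v_j(x_j)=-\varsigma_z\lambda\e r_j^n\frac{x_j-q}{d_j^{n+1}}+O(\e).
\]
Taylor's formula gives
\[
\nabla u_{j-1}(x_j)\cdot(x_j-q)=u_{j-1}(x_j)-u_{j-1}(q)+O(d_j^2H_j).
\]
Here $u_{j-1}(x_j)=O(\lambda\rho_j)$ and $-u_{j-1}(q)\approx\rho_j$. Moreover, $\e r_j^nd_j^{1-n}\lesssim\rho_j$ by \eqref{t}, and hence $|\nabla v_j(x_j)|^2\lesssim\lambda f_j+\e$.

In both cases, for small $\lambda$, we obtain
\begin{equation}\label{feedback}
\gamma_j-\gamma_{j-1}=-\varsigma_j\tilde f_j+O\Big(\e+\lambda K^{-j}+\lambda\sum_{i<j}K^{i-j}f_i\Big),\qquad\tilde f_j\approx f_j.
\end{equation}
In the second case $\varsigma_j=\varsigma_z$, and in the first we may take either sign. By \eqref{hess} and the rule for $\varsigma_z$, we may take $\varsigma_j=1$ whenever $\gamma_{j-1}>1+C\lambda$.

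Let $j_0\le k$ be the last index with $\gamma_{j_0}\le1+C\lambda$, and sum \eqref{feedback} over $j_0<j\le k$. The terms containing $f_i$ with $i\le j_0+1$ contribute $O(\lambda)$. The errors containing the later $f_i$ are absorbed by $-\sum\tilde f_i$, because $\lambda$ is small. So $\gamma_k\le1+C'(\lambda+k\e)\le1+2C'\lambda$. The lower bound is symmetric. This closes the induction.

\step{Step 3: Proof of (a) and (b).}
Let $\Sigma=\Sigma_J$. The function $u_J$ is harmonic outside $\Sigma$, vanishes on $\Sigma$, and satisfies $u_J-u_0=O(|x|^{-n-2})$. Hence $u_J=\Gamma(1)-U^\nu$ outside $\Sigma$. This gives (a), and $\nu=c_n|\nabla u_J|\,\HH^n|_\Sigma$. By the maximum principle, $|\nabla u_J|\le2$ outside $\Sigma$. Jensen's formula then gives $\nu(B(x,r))\lesssim r^n$.

For the lower bound, choose $j$ with $\rho_{j+1}<r\le\rho_j$. We take $j=0$ if $r>\rho_1$, and $j=J$ if $r\le\rho_J$. At scale $r/10$, the surface $\Sigma_j$ is a graph of small slope, and $\Sigma$ arises from it by a homotopy moving points by $O(\lambda r)$. So a projection of $\Sigma\cap B(x,r)$ covers an $n$-dimensional disc of radius comparable to $r$. This proves (b).

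\step{Step 4: Proof of (c).}
Fix $z\in Z_k$ and use the coordinates $X=(X',X_{n+1})$, with $\nn_z$ vertical. Over $|X'|\le1$, the surfaces $\Sigma_{k-1}$ and $\Sigma_k$ are graphs of $C\lambda$-Lipschitz functions $h_0$ and $h$. By \eqref{hess}, $|h-h_0|\approx|v_k|/r_k$, where $v_k$ is evaluated on the graph of $h$. Let $\mathcal N$ denote the distance to the affine functions in $L^p(\{|X'|\le1\})$.

We put $\varsigma_z=0$ exactly when $\mathcal N(h_0)\ge\kappa\lambda\Psi$. In that case $|h-h_0|\lesssim\lambda\e/S$. So $\mathcal N(h)\ge\kappa\lambda\Psi/2$ for large $S$.

In the other case, $|X+t\nn_z|\approx|X'|+t$ on the graph of $h$. Therefore
\[
|h-h_0|\ge\lambda\e\big(c\,G(|X'|+t)-C\big),\qquad|h-h_0|\le C\lambda\e\ \text{ for }|X'|\ge1/2.
\]
Suppose that an affine function is within $2\kappa\lambda\Psi$ of $h-h_0$ in $L^p$. By the second estimate it is bounded by $C\lambda(\e+\kappa\Psi)$. On a small fixed ball around $0$, the first estimate and \eqref{t} then give a contradiction if $\kappa$ is small. So $\mathcal N(h-h_0)\ge2\kappa\lambda\Psi$, and $\mathcal N(h)\ge\kappa\lambda\Psi/2$ in this case too.

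Let $\Sigma'$ be the part of $\Sigma$ in $\{|X'|\le1,\ |X_{n+1}|\le1\}$, in these coordinates. It projects onto the whole disc $|X'|\le1$. On $\Sigma'$ we have
\[
|X_{n+1}-h(X')|\lesssim|u_k|/r_k\le\sum_{j>k}|v_j|/r_k.
\]
Cover $\Sigma'$ by $O(K^{n(j-k)})$ balls of radius $K^{k-j}$. By \eqref{t}, \eqref{v} and (b), the norm of $v_j/r_k$ in $L^p(\HH^n|_{\Sigma'})$ is $\lesssim\lambda K^{k-j}\Psi$, with a constant independent of $K$. So, for large $K$, the function $X_{n+1}-\ell(X')$ has norm $\gtrsim\kappa\lambda\Psi$ in this space for every affine $\ell$. Hyperplanes of slope greater than $1$ are at mean distance $\gtrsim1$ from $\Sigma'$. Hence $\Sigma\cap B(z,2r_k)$ is at $L^p$-mean distance $\gtrsim\Psi r_k$ from every hyperplane.

Put $r_*=10Sr_J$. Every ball centered on $\Sigma$ with radius $r\in[r_*,1]$ contains some $B(z,2r_k)$ with $z\in Z_k$ and $r_k\approx r$. This proves (c).
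\end{proof}

\subsection{The iteration}
Choose a large constant $T$, then a small constant $c_*$, and then $\e$ small. Define $\eta$, $a$ and $s$ by
\[
\eta=c_*\Psi r_*,\qquad a=\eta/T,\qquad a^s=\eta^n.
\]
Then $0<n-s=n\log T/\log(1/a)\lesssim_T\e$. Put $m_k=a^{ks}$ and $\theta_k=a^{k(s-n)}$.

We construct sets $E_k$, starting from $E_0=\Sigma$. Each is a finite union of copies $\Sigma^i=x_i+a^k\Sigma$ with $100a^k$-separated centers. Let $\nu_i$ be the corresponding copy of $\nu$, and let $\omega_k$ be the equilibrium probability measure of $E_k$. We require that
\begin{equation}\label{ind}
\tfrac12m_k\nu_i\le\omega_k|_{\Sigma^i}\le2m_k\nu_i.
\end{equation}
Let $g_k=V_k-U^{\omega_k}$ be the Green function, where $V_k$ is the value of the potential on $E_k$. By \eqref{ind} and the maximum principle, $|\nabla g_k|\lesssim\theta_k$. Hence $\omega_k(B(x,R))\lesssim\theta_kR^n$ for all balls. Until the induction is complete, implicit constants do not depend on $T$.

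\step{Step 1: Discretization.}
Let $h=\eta a^k$, so that $\theta_kh^n=m_{k+1}$. We split each $\omega_k|_{\Sigma^i}$ into measures of equal mass $2m_{k+1}(1+O(\eta^n))$, with supports of diameter $\lesssim h$; compare \cite{GL}. To do so, take the Voronoi cells of a maximal $h$-separated subset of $\Sigma^i$. They have mass comparable to $m_{k+1}$, and their adjacency graph is connected and has bounded degree. Walk around a spanning tree, sharing the measure of each cell equally among the visits to it. Then cut the resulting list into consecutive pieces of equal mass, subdividing its terms as needed. Each piece involves boundedly many visits.

For a piece with barycenter $b$, choose two centers $b\pm\xi$ with $|\xi|\le h$. Any ball of radius $10h$ contains boundedly many barycenters. So the vectors $\xi$ can be chosen successively to make all the centers $2c_0h$-separated, for a fixed $c_0>0$. Let $E_{k+1}$ be the union of the copies of $a^{k+1}\Sigma$ with these centers. Since $h=Ta^{k+1}$, the required separation holds for large $T$.

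Let $\tilde\omega$ be obtained from $\omega_k$ by replacing each piece by the corresponding two copies of $\nu$, each with half its mass. By Lemma \ref{model}(a), this preserves the mass and the barycenter of the piece.

\step{Step 2: Comparison of potentials.}
The pieces at distance at least $Ch$ from $x$ change the potential at $x$ by
\[
O\Big(h^2\int_{|x-z|>h}\frac{d\omega_k(z)}{|x-z|^{n+1}}\Big)=O(\theta_kh).
\]
There are boundedly many other pieces. The potential of each at $x$ is its mass times $\Gamma(h)$, plus $O(\theta_kh)$. The same holds for the copies replacing them, except for a copy whose center $x_j$ satisfies $|x-x_j|\le c_0h$. Near such a center, $U^{\omega_k}=V_k+O(\theta_kh)$. Consequently
\begin{equation}\label{potential}
U^{\tilde\omega}=V_k+m_{k+1}\big(U^{\nu_j}-\Gamma(h)\big)+O(\theta_kh)\quad\text{on }\overline B(x_j,c_0h).
\end{equation}
Outside these balls, $U^{\tilde\omega}=U^{\omega_k}+O(\theta_kh)$.

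On its own copy, $U^{\nu_j}$ equals $\Gamma(a^{k+1})$. So $U^{\tilde\omega}-U^{\omega_{k+1}}$ has oscillation $O(\theta_kh)$ on $E_{k+1}$. By Fubini, its mean with respect to $\omega_{k+1}$ is zero. It vanishes at infinity, so it is $O(\theta_kh)$ everywhere. Put $G_j=\Gamma(a^{k+1})-U^{\nu_j}$, the Green function of the $j$th copy. We conclude from \eqref{potential} that
\[
g_{k+1}=m_{k+1}G_j+O(\theta_kh)\quad\text{on }\overline B(x_j,c_0h).
\]
On the boundary of this ball, $m_{k+1}G_j\gtrsim\theta_kh\log T$. So for large $T$ we have $\frac12m_{k+1}G_j\le g_{k+1}\le2m_{k+1}G_j$ on the boundary, and then inside by the maximum principle. Comparing normal derivatives gives \eqref{ind} for $k+1$.

We now fix $T$. The same estimates give
\[
|V_{k+1}-V_k|+\|g_{k+1}-g_k\|_\infty\lesssim\theta_kh=\eta\,a^{k(1+s-n)}.
\]

\step{Step 3: The limit set.}
The sets $E_k$ converge in Hausdorff distance to a compact set $E$. The functions $g_k$ converge uniformly to a function $g$ vanishing on $E$. So $\omega_k$ converges to the equilibrium measure of $E$, which is $\omega$.

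For a copy $\Sigma^i$ of generation $k$, call $E\cap B(x_i,3a^k)$ a \emph{cluster} of generation $k$. It lies within Hausdorff distance $Ch$ of $\Sigma^i$. Testing $\Delta(g-g_k)$ against a bump at scale $a^k$ shows that its harmonic measure is $\omega_k(\Sigma^i)+O(\eta m_k)\approx m_k$. Counting clusters of generation $k+1$, we get
\[
\omega(B(x,r))\approx\theta_kr^n\approx r^s,\qquad x\in E,\quad a^{k+1}<r\le a^k.
\]
Here we used $a^{s-n}=T^n$. Thus $E$ is $s$-Ahlfors regular and $\omega\approx\HH^s|_E$, with constants depending only on $n$ and $p$.

It remains to prove non-flatness. Let $x$ belong to the cluster of $\Sigma^i$, and let $z\in\Sigma^i$ be a nearest point to $x$. Suppose first that $2r_*a^k\le r\le a^k$. The measures $\omega$ and $\omega_k$ are comparable on balls of radius $Ch$ centered on $\Sigma^i$. Hence
\[
\beta_{p,E}(x,r)\ge c\,\beta_{p,\Sigma^i}(z,r/2)-Ch/r\ge(c'-Cc_*)\Psi\gtrsim\Psi
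\]
for small $c_*$.

Suppose next that $6a^{k+1}\le r<2r_*a^k$. The clusters of generation $k+1$ contained in $B(x,r)$ carry a fixed proportion of its measure. Given any hyperplane, each of them has a fixed proportion of its measure at distance $\gtrsim a^{k+1}$ from it. So
\[
\beta_{p,E}(x,r)\gtrsim a^{k+1}/r\gtrsim a/r_*\gtrsim\Psi.
\]
Every remaining radius lies between $a^k$ and $6a^k$ for some $k\ge0$, and then $\beta_p(x,r)\gtrsim\beta_p(x,a^k)$. This proves Theorem \ref{sharp}.\qed

\appendix

\section{Rigidity of solutions of dimension $n$}

Recall that $n$-solutions are Lipschitz.

\begin{proof}[Proof of Lemma \ref{rigid}]
We first record a computation. If $F$ is the hyperplane $\{x\cdot\nn=0\}$, then Liouville's theorem in the two half-spaces gives $u=a(x\cdot\nn)_++b(x\cdot\nn)_-$. In this case $\mu=(a+b)\HH^n|_F$ and $V=\frac{a-b}2\nn$. So it suffices to show that $F$ is a hyperplane.

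Suppose that $V=0$. By \eqref{stress}, $u$ is stationary for the Dirichlet energy under domain variations, and $\Delta u^2=2|\nabla u|^2$. These are the two identities behind Almgren's monotonicity formula \cite{Al}. So the frequency $r\int_{B(x,r)}|\nabla u|^2/\int_{\partial B(x,r)}u^2$ is nondecreasing in $r$, and it is constant only if $u$ is homogeneous about $x$. For $x\in F$, \eqref{jensen} gives $\fint_{\partial B(x,r)}u^2\approx r^2$ for all $r$. Thus the frequency is identically $1$. So $F$ is a cone about each of its points. It is therefore an affine subspace, and a hyperplane by regularity.

Suppose now that $V\ne0$. The hypothesis, with this $V$, is preserved by translations, rescalings and limits. Let $\tau\perp V$ be a unit vector, and suppose that $m=\sup\partial_\tau u>0$. After rescaling around a maximizing sequence and taking a limit, the supremum is attained at a point $q\notin F$. Then $\partial_\tau u=m$ on $B(q,d(q))$. Blow up at a point where this ball touches $F$. We get a solution with $u(0)=0$ which is harmonic and satisfies $\partial_\tau u=m$ in a half-space $H=\{x\cdot\nn>0\}$.

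Since $u\ge0$, we must have $\tau\cdot\nn>0$. The function $u-m\,(x\cdot\nn)/(\tau\cdot\nn)$ is constant along $\tau$ in $H$. So it extends to an entire Lipschitz harmonic function, which is affine. It is nonnegative on $\partial H$ and vanishes at $0$, so it vanishes identically. In particular $\partial H\subset F$. At $\HH^n$-almost every point of $\partial H$, the measure $\mu|_{F\setminus\partial H}$ has $n$-density zero. Blowing up at such a point gives a solution with $F=\partial H$. Hence $V$ is parallel to $\nn$, which contradicts $\tau\cdot\nn>0$.

Thus $\partial_\tau u\le0$ for all $\tau\perp V$, and $u$ is a convex function of $x\cdot V$. Its zero set is an interval in this variable, so $F$ consists of one or two parallel hyperplanes. Two are impossible, because $V$ would point in opposite directions on them.
\end{proof}

\begin{proof}[Proof of Lemma \ref{holes}]
Suppose that the first assertion fails for all $\e_0$ and $K_0$. By rescaling and compactness, we obtain an $n$-solution with $F\subset L$ and a point $\xi\in L$ with $d(\xi)=1$. The complement of $F$ is connected, so $u>0$ on it. Hopf's lemma gives $u(x)\ge c(1-|x-\xi|)$ on $B(\xi,1)$.

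Let $z\in F\cap\partial B(\xi,1)$, and let $\nn$ be a unit normal to $L$. On a truncated cone in $L$ with vertex $z$, we have $u(x)\ge c|x-z|$. In the half-space, $u$ dominates the Poisson integral of $u|_L$. Hence $u(z+t\nn)\ge c\,t\log(1/t)$ for small $t$. This is impossible, since $u$ is Lipschitz and $u(z)=0$.

To prove \eqref{trace}, apply Vitali's theorem to the balls $B(\xi,2K_0d(\xi))$ with $\xi\in(L\cap B(0,2))\setminus F$. For each selected ball $B$, the first assertion and Ahlfors regularity give
\[
\int_{L\cap5B}u\,d\HH^n\lesssim d(\xi)^{n+1-\e}=d(\xi)^{s+1}\lesssim\int_B\dist(\cdot,L)\,d\mu.
\]
The selected balls are disjoint and contained in $B(0,6K_0)$. Summing over them gives \eqref{trace}.
\end{proof}

\end{document}
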